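\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bJ}{\mathbf J}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Gau}{\mathrm{Gau}^{\mathrm F}}
\newcommand{\Op}{\mathrm{Op}^{\mathrm{Zzz...}}}

\begin{document}

\title[Gauss maps of arbitrary order and dormant opers]{Gauss maps of arbitrary order and dormant opers in every positive characteristic}
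\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wakabayashi attached a dormant oper of level $N$ to a projective embedding whose Gauss map of order $n-1$ factors through the $N$-th Frobenius morphism, under restrictions on the variety, the degree and the characteristic $p$. We show that this construction is a bijection for every smooth projective variety, every $p$, and every $n$ in the optimal range $n\le p^N$. For a curve of genus $g>1$ with rank two dormant opers of all levels, we then determine the subfields induced by Gauss maps of any order $m$ from the $p$-adic digits of $m$. In characteristic two, we prove that a curve of genus $g>1$ has an embedding with Gauss map of degree $8$ exactly when its $a$-number is even. If moreover the $a$-number and the $2$-rank add up to $g$, then every degree $2^N$ with $N>0$ occurs.
\end{abstract}

\maketitle
\tableofcontents

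\section*{Introduction}

\subsection*{0.1}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$, and let $\iota:X\hookrightarrow\PP^L$ be a closed immersion. The {\it Gauss map of order $m$}, denoted by $\gamma^m_\iota$, sends a point of $X$ to its $m$-th osculating space. It is defined on the open set $U^m_\iota$ where that space has the largest possible dimension, and it may be inseparable.

For curves and $m=1$, H. Kaji \cite{Kaj} related purely inseparable Gauss maps to rank two bundles whose Frobenius pull-back is a jet bundle. Y. Wakabayashi \cite{W1} recognized these bundles as dormant opers of higher level and introduced {\it dormant $(n,N)$-opers} in any dimension, for $1<n\le p$. For $\chi=(n,N,d)$ and $\lambda=(n-1,N,d)$, he compared two sets. The set $\Gau_\lambda$ classifies embeddings of degree $d$ whose Gauss map of order $n-1$ is everywhere defined and factors through the $N$-th Frobenius morphism. The set $\Op_{\chi,+\mathrm{imm}}$ classifies dormant $(n,N)$-opers with a suitable system of horizontal generators.

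His main result \cite[Theorem A]{W1} is an injection $\Xi_\chi$ from the first set to the second, bijective if $n=2$, under one of the following hypotheses:
\begin{itemize}
\item[(a)] $X$ is a curve of genus $g>1$, $n<p$, and $p\nmid g-1$;
\item[(b)] the tangent bundle of $X$ is stable, $n=2<p$, and $p\nmid d$.
\end{itemize}

\subsection*{0.2}
Our first result removes these hypotheses and gives bijectivity in all orders. The point is that the operator of Spencer on jets, rather than a degree or stability argument, forces the oper condition. It also suggests the definition of a dormant $(n,N)$-oper for $p<n\le p^N$ (cf. Definition \ref{Doper} and Proposition \ref{Pcomp}).

\begin{intthm}[= Theorem \ref{Tbij}]\label{TA}
Let $X$ be any smooth projective variety in any characteristic $p>0$. For all positive integers $n,N,d$ with $1<n\le p^N$, there is a canonical bijection
\[
\Xi_\chi:\Gau_\lambda\xrightarrow{\ \sim\ }\Op_{\chi,+\mathrm{imm}}.
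\]
It agrees with the map of \cite{W1} whenever the latter is defined.
\end{intthm}

The bound $n\le p^N$ is optimal (cf. Remark \ref{Rsharp}). We also find that the Fermat hypersurface of degree $p^N+1$ and dimension $\ge2$ has a dormant $(2,M)$-oper precisely for $M\le N$ (cf. Corollary \ref{CFermat}). In \cite[Theorem C]{W1}, the level excluded is $2N+1$.

\subsection*{0.3}
Now let $X$ be a curve of genus $g>1$ with function field $K$. Write $\cK_m$ for the set of subfields of $K$ that arise as the function field of the image of $\gamma_\iota^m$, for some $\iota$ with $U^m_\iota=X$. Kaji showed that each member of $\cK_1$ has the form $K^{p^N}$. According to \cite[Theorem B]{W1}, all these fields occur if $p>2$ and $p\nmid g-1$. We treat all $m$, $p$ and $g>1$, including the range $p^N\le m$ that lies outside Theorem \ref{TA}.

\begin{intthm}[= Theorem \ref{Tdigit}]\label{TB}
Let $m=\sum_i m_ip^i$ be the $p$-adic expansion of a positive integer $m$.
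\begin{itemize}
\item[(i)] We have $\cK_m\subseteq\{K^{p^N}\mid N\ge0,\ m_N\ne p-1\}$.
\item[(ii)] If $p^N>m$, then $K^{p^N}\in\cK_m$ if and only if $X$ has a dormant $(m+1,N)$-oper.
\item[(iii)] The inclusion in {\rm(i)} is an equality for every $m$ if and only if $X$ has a dormant $(2,N)$-oper for every $N>0$.
\end{itemize}
\end{intthm}

For odd $p$, the proof of \cite[Theorem B]{W1} uses the assertion that every curve of genus $>1$ has dormant $(2,N)$-opers for all $N$. It is quoted in the proof of \cite[Proposition 3.1]{W1} from an earlier version of \cite{W2}. With the same input, (iii) removes the condition $p\nmid g-1$ and extends the conclusion to all orders. We have not reproved that assertion, and none of our theorems depends on it.

\subsection*{0.4}
In characteristic two, the corresponding existence assertion is false. Let $a_X$ be the $a$-number of $X$, i.e., the dimension of the kernel of the Cartier operator on $H^0(X,\Omega_X)$, and let $f_X$ be the $2$-rank. One always has $a_X+f_X\le g$.

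\begin{intthm}[cf. Theorems \ref{Tthree}, \ref{Tall} and \ref{Tex}]\label{TC}
Suppose that $p=2$ and $g>1$.
\begin{itemize}
\item[(i)] If $a_X$ is odd, then $\cK_1=\{K^2,K^4\}$. If $a_X$ is even, then $\cK_1\supseteq\{K^2,K^4,K^8\}$.
\item[(ii)] If $a_X$ is even and $a_X+f_X=g$, then $\cK_m=\{K^{2^N}\mid m_N=0\}$ for all $m\ge1$.
\item[(iii)] If $X$ is given by $y^2+y=h(x)$ with $h$ a polynomial of degree $7$, then $\cK_1=\{K^2,K^4,K^8\}$. If $X$ is given by $y^2+y=x^9+\mu^2x^3$, then $K^{16}\in\cK_1$ if and only if $\mu\ne0$.
\end{itemize}
\end{intthm}

This determines $\cK_1$ for all curves of genus $2$ and $3$ in characteristic two. By (iii), the second hypothesis in (ii) cannot be dropped, and the $2$-torsion group scheme of the Jacobian does not decide whether $K^{16}$ occurs (cf. Remark \ref{Rfinal}). When $g\ge4$, $a_X$ is even and $a_X+f_X<g$, we do not determine in general which $K^{2^N}$ with $N\ge4$ occur.

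The existence at level two is not new. It amounts to the existence of pseudo-tame functions, proved by Y. Sugiyama and S. Yasuda \cite{SY} and interpreted through Frobenius-projective structures by Y. Hoshi \cite{Hos1}, \cite{Hos2}. The other close predecessor is the work of Y. Laszlo and C. Pauly \cite{LP}. For ordinary curves of genus two in characteristic two, they computed Frobenius pull-back on rank two bundles with trivial determinant and showed that it is not surjective.

\subsection*{Notation and Conventions}
Varieties and curves are smooth, projective and connected over $k$. We write $\cO=\cO_X$ and $\Omega=\Omega_X$, and $F^{(N)}:X\to X^{(N)}$ for the $N$-th relative Frobenius morphism. The projection $X^{(N)}\to X$ is an isomorphism of schemes. When no parameter scheme is involved, we use it to identify $F^{(N)}$ with the power $F^N$ of the absolute Frobenius $F$. This does not affect degrees or dimensions of cohomology groups.

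Let $\cD^{(N-1)}$ be Berthelot's ring of differential operators of level $N-1$. A $\cD^{(N-1)}$-module $(\cF,\nabla)$ is {\it dormant} if its $p$-$(N-1)$-curvature is zero. By Cartier descent \cite[Corollary 3.2.4]{LQ}, $F^{(N)*}$ is an equivalence from vector bundles on $X^{(N)}$ to vector bundles on $X$ with a dormant action. Its inverse takes the sheaf $\cF^\nabla$ of horizontal sections. The connection underlying $\nabla$ is written $\nabla^{(0)}$.

\section{Dormant opers and jet bundles}

In this section, we describe dormant opers by a Wronskian condition.

\subsection{}
Let $\cL$ be a line bundle on a variety $X$, and $\cI$ the ideal of the diagonal in $X\times X$. The jet bundle $J_m(\cL)=\mathrm{pr}_{1*}(\mathrm{pr}_2^*\cL\otimes\cO_{X\times X}/\cI^{m+1})$ is filtered by $J_m(\cL)^j=\ker(J_m(\cL)\to J_{j-1}(\cL))$, with graded pieces $S^j\Omega\otimes\cL$. Write $\jet_m:\cL\to J_m(\cL)$ for the map $s\mapsto1\otimes s$. If $m<p^N$, it is linear over $p^N$-th powers, because $1\otimes h^{p^N}-h^{p^N}\otimes1\in\cI^{p^N}$.

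The {\it Spencer operator} $D:J_j(\cL)\to\Omega\otimes J_{j-1}(\cL)$ is characterized by $D(h\cdot\jet_j(s))=dh\otimes\jet_{j-1}(s)$. In \'etale coordinates $x_i$, with $\xi_i=1\otimes x_i-x_i\otimes1$ and $\cL$ trivialized, it equals $\sum_i dx_i\otimes(\partial/\partial x_i-\partial/\partial\xi_i)$. It therefore restricts to the linear map
\[
\delta_j=-\sum_i dx_i\otimes\partial/\partial\xi_i:\ S^j\Omega\otimes\cL\to\Omega\otimes S^{j-1}\Omega\otimes\cL .
\]
The composite of $\delta_j,\dots,\delta_1$ is $(-1)^j$ times the symmetrization map. For $j<p$, it is an isomorphism onto $T^j(\Omega)\otimes\cL$, where $T^j(\Omega)\subseteq\Omega^{\otimes j}$ is the subbundle of symmetrized tensors. In particular, $\delta_j$ is injective for $0<j<p$.

\subsection{}
Let $1<n\le p^N$. Consider a triple $\mathscr F=(\cF,\nabla,\{\cF^j\}_{j=0}^n)$ consisting of a vector bundle, a dormant $\cD^{(N-1)}$-action, and a decreasing filtration such that $\cF^0=\cF$, $\cF^n=0$, and $\cL:=\cF/\cF^1$ is a line bundle. Let $\pi:\cF\to\cL$ be the projection. Since $\cF=F^{(N)*}\cF^\nabla$, for each $j<n$ there is a unique $\cO$-linear map
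\[
\Wr_j:\cF\to J_j(\cL),\qquad \Wr_j(v)=\jet_j(\pi(v))\quad\text{for } v\in\cF^\nabla .
\]
Evaluating on sections $hv$ with $v$ horizontal, we obtain
\begin{equation}\label{Espencer}
D\circ\Wr_j=(1\otimes\Wr_{j-1})\circ\nabla^{(0)}.
\end{equation}

\begin{defi}\label{Doper}
We call $\mathscr F$ a {\bf dormant $(n,N)$-oper} if $\Wr_{n-1}$ is an isomorphism carrying $\cF^j$ onto $J_{n-1}(\cL)^j$ for all $j$.
\end{defi}

\begin{prop}\label{Pcomp}
For $n\le p$, this definition is equivalent to \cite[Definition 2.1]{W1}, that is, to the following two conditions:
\begin{itemize}
\item[(1)] for $1\le j<n$, we have $\nabla^{(0)}\cF^j\subseteq\Omega\otimes\cF^{j-1}$, and the induced map $\mathrm{KS}^j:\cF^j/\cF^{j+1}\to\Omega\otimes\cF^{j-1}/\cF^j$ is injective;
\item[(2)] for $0\le j<n$, the composite $\cF^j/\cF^{j+1}\to\Omega^{\otimes j}\otimes\cL$ of these maps has image $T^j(\Omega)\otimes\cL$.
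\end{itemize}
\end{prop}

\begin{proof}
If $\Wr_{n-1}$ is a filtered isomorphism, then \eqref{Espencer} gives the inclusion in (1) and identifies $\mathrm{KS}^j$ with $\delta_j$. Hence (1) and (2) hold.

Conversely, assume (1) and (2). We show by induction on $j<n$ that $\Wr_j$ is surjective with kernel $\cF^{j+1}$. This is clear for $j=0$. If it holds for $j-1$, then $\ker\Wr_j\subseteq\cF^j$, and $\Wr_j$ maps $\cF^j$ into $S^j\Omega\otimes\cL$. Let $v\in\cF^j$. By \eqref{Espencer} and the injectivity of $\delta_j$, we have $\Wr_j(v)=0$ if and only if $\nabla^{(0)}v\in\Omega\otimes\cF^j$. By (1), this means $v\in\cF^{j+1}$.

By \eqref{Espencer} again, the composite in (2) is $\Wr_j$ followed by the isomorphism $S^j\Omega\otimes\cL\to T^j(\Omega)\otimes\cL$. So $\Wr_j(\cF^j)=S^j\Omega\otimes\cL$, and $\Wr_j$ is surjective.
\end{proof}

\subsection{}\label{SSconstr}
By adjunction, a dormant $(n,N)$-oper is the same as a line bundle $\cL$, a vector bundle $\cG$ on $X^{(N)}$, and a map $\cG\to F^{(N)}_*\cL$ such that the $(n-1)$-jets of a local basis of $\cG$ form a basis of $J_{n-1}(\cL)$. Such a map is the inclusion of a subbundle, since its pull-back to $X$ has a retraction. We use three constructions.

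First, we may twist by a line bundle $\cA$ on $X^{(N)}$, obtaining $\cG\otimes\cA\subseteq F^{(N)}_*(\cL\otimes F^{(N)*}\cA)$. Second, pulling $\cG$ back to $X^{(N')}$ lowers the level to any $N'\le N$ with $n\le p^{N'}$.

Third, let $n=2$. Then $\cG$ has a local basis $\sigma,z_1\sigma,\dots,z_l\sigma$, where $\sigma$ generates $\cL$ and the $z_i$ are \'etale coordinates. The $m$-jets of the monomials of degree $\le m$ in the $z_i$ form a basis of $J_m(\cO)$. Hence the multiplication map $S^m\cG\to F^{(N)}_*(\cL^{m})$ is a dormant $(m+1,N)$-oper for $0<m<p^N$.

\section{The correspondence with Gauss maps}

In this section, we prove Theorem \ref{TA} and realize every dormant oper, up to twist, by an embedding.

\subsection{}
Let $\iota:X\hookrightarrow\PP^L$ be given by sections $s_0,\dots,s_L$ of $\cL=\iota^*\cO(1)$. Define
\[
\alpha^m_\iota:\cO^{\oplus(L+1)}\to J_m(\cL),\qquad e_i\mapsto\jet_m(s_i).
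\]
Then $U^m_\iota$ is the locus where $\alpha_\iota^m$ is surjective, and $\gamma^m_\iota$ is the resulting morphism from $U^m_\iota$ to the Grassmannian of quotients of $k^{L+1}$.

Following \cite{W1}, $\Gau_{(m,N,d)}$ is the set of closed immersions $\iota$ of degree $d$, up to projective equivalence, such that $U^m_\iota=X$ and $\gamma^m_\iota$ factors through $F^{(N)}$.

The set $\Op_{(n,N,d),+\mathrm{imm}}$ consists of classes of pairs $(\mathscr F,\rho)$. Here $\mathscr F$ is a dormant $(n,N)$-oper and $\rho:\cO^{\oplus(L+1)}\to\cF$ is a surjection of $\cD^{(N-1)}$-modules such that $\pi\circ\rho$ defines a closed immersion of degree $d$. Pairs are taken up to isomorphisms of opers and horizontal automorphisms of $\cO^{\oplus(L+1)}$. The latter form the group $\mathrm{GL}_{L+1}(k)$.

\begin{thm}[= Theorem \ref{TA}]\label{Tbij}
Let $1<n\le p^N$, $\chi=(n,N,d)$ and $\lambda=(n-1,N,d)$. For $\iota\in\Gau_\lambda$, there is a unique $\cD^{(N-1)}$-action $\nabla_\iota$ on $J_{n-1}(\cL)$ making $\alpha_\iota^{n-1}$ horizontal. The assignment
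\[
\Xi_\chi:\iota\mapsto\big((J_{n-1}(\cL),\nabla_\iota,\{J_{n-1}(\cL)^j\}_j),\ \alpha_\iota^{n-1}\big)
\]
is a bijection from $\Gau_\lambda$ onto $\Op_{\chi,+\mathrm{imm}}$.
\end{thm}

\begin{proof}
Put $m=n-1$. By hypothesis, $\alpha^m_\iota$ is the pull-back of a quotient of the trivial bundle on $X^{(N)}$. This gives a dormant action $\nabla_\iota$, which is unique since $\alpha^m_\iota$ is surjective. The sections $\jet_m(s_i)$ are horizontal and project to $s_i$. Therefore $\Wr_m(\jet_m(s_i))=\jet_m(s_i)$. These sections generate $J_m(\cL)$, so $\Wr_m$ is the identity. Thus $\Xi_\chi$ is well defined. It is injective because $\pi\circ\alpha^m_\iota$ recovers $\iota$.

Conversely, let $(\mathscr F,\rho)$ be given, and let $\iota$ be the closed immersion defined by $s_i=\pi\rho(e_i)$. Since $\rho(e_i)$ is horizontal, we have
\[
\Wr_m\circ\rho=\alpha^m_\iota .
\]
As $\Wr_m$ is an isomorphism, $U^m_\iota=X$ and $\gamma^m_\iota$ classifies the quotient $\rho$. By Cartier descent, $\rho$ is pulled back from $X^{(N)}$. Hence $\iota\in\Gau_\lambda$. The same identity shows that $\Wr_m$ is horizontal, so it is an isomorphism from $(\mathscr F,\rho)$ to $\Xi_\chi(\iota)$.
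\end{proof}

\begin{rema}\label{Rsharp}
On a curve, an oper or its dual is generated over $\cD^{(N-1)}$ by a line bundle. A dormant action factors through $\mathcal End_{\cO_{X^{(N)}}}(\cO)$, which has rank $p^N$ over $\cO$. So there are no dormant opers of rank $n>p^N$. On the other hand, the Gauss map of order $n-1$ of the rational normal curve of degree $n-1$ is constant, and so factors through every $F^{(N)}$. Theorem \ref{Tbij} therefore fails for each $n>p^N$.
\end{rema}

\subsection{}
\begin{prop}\label{Preal}
Let $\cG\subseteq F^{(N)}_*\cL$ be a dormant $(n,N)$-oper, and let $\cA$ be a sufficiently ample line bundle on $X^{(N)}$. Then
\[
V=H^0(X^{(N)},\cG\otimes\cA)\subseteq H^0(X,\cL\otimes F^{(N)*}\cA)
\]
defines a closed immersion $\iota$ with $U^{n-1}_\iota=X$, and $\gamma_\iota^{n-1}$ is $F^{(N)}$ followed by a closed immersion.
\end{prop}

\begin{proof}
Take $\cA$ such that $\cG\otimes\cA$ is the tensor product of a globally generated bundle and a very ample line bundle. Then $V$ surjects onto $H^0(Z,\cG\otimes\cA)$ for every subscheme $Z\subseteq X^{(N)}$ of length two. So the map from $X^{(N)}$ to the Grassmannian is constant on no such $Z$, and is a closed immersion.

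The same surjectivity shows that $V$ separates the points of $X$. By the oper condition, $V$ generates the $(n-1)$-jets, so it also separates tangent vectors. The Gauss map is identified as in the proof of Theorem \ref{Tbij}.
\end{proof}

The proof of the next statement restricts a jet bundle to a line, a method of Fukasawa, Furukawa and Kaji \cite{FFK}.

\begin{cor}\label{CFermat}
Let $L\ge3$ and $N>0$. The Fermat hypersurface $X\subseteq\PP^L$ of degree $p^N+1$ has a dormant $(2,M)$-oper if and only if $M\le N$.
\end{cor}

\begin{proof}
Put $q=p^N$. The Gauss map of $X$ is $[t_i]\mapsto[t_i^q]$, so Theorem \ref{Tbij} gives existence for $M\le N$.

For the converse, choose $\zeta$ with $\zeta^{q+1}=-1$, and let $\ell\subseteq X$ be the line $t_0=\zeta t_1$, $t_2=\zeta t_3$, $t_i=0$ $(i>3)$. Its normal bundle is the kernel of $(t_0^q,t_2^q,0,\dots,0):\cO_\ell(1)^{L-1}\to\cO_\ell(q+1)$, which is $\cO_\ell(1-q)\oplus\cO_\ell(1)^{L-3}$. For a line bundle $\cL$ of degree $e$ on $\ell$, we get
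\[
0\to\cO_\ell(e-1+q)\oplus\cO_\ell(e-1)^{L-3}\to J_1(\cL)|_\ell\to J_1(\cO_\ell(e))\to0 .
\]
The last term is $\cO_\ell(e-1)^2$ or $\cO_\ell(e)\oplus\cO_\ell(e-2)$, so the sequence splits. Thus two summands of $J_1(\cL)|_\ell$ have degrees differing by $q$ or $q-1$. If $J_1(\cL)$ is a pull-back by $F^{(M)}$, then $p^M$ divides this difference, and $M\le N$.
\end{proof}

\section{Subfields induced by Gauss maps of a curve}

In this section, $X$ is a curve of genus $g>1$ with function field $K$, and we prove Theorem \ref{TB}.

\subsection{}\label{SSfield}
Let $m\ge1$ and let $\iota$ be a closed immersion with $U^m_\iota=X$. Write $K_\iota\subseteq K$ for the function field of the image of $\gamma^m_\iota$. For $m=1$, the following lemma is due to Kaji \cite{Kaj}.

\begin{lemma}\label{Linsep}
We have $K_\iota=K^{p^N}$ for some $N\ge0$.
\end{lemma}

\begin{proof}
It suffices to show that $\gamma^m_\iota$ is generically injective. If it is not, there are a curve $Z$ and distinct nonconstant maps $\pi_1,\pi_2:Z\to X$ with $\gamma_\iota^m\pi_1=\gamma_\iota^m\pi_2$. Then $\pi_1^*J_m(\cL)=\pi_2^*J_m(\cL)$ as quotients of $\cO_Z^{\oplus(L+1)}$. Since $\deg\Omega>0$, the pull-back of the jet filtration by either map is the Harder--Narasimhan filtration of this bundle. Hence the quotients $\pi_1^*\cL$ and $\pi_2^*\cL$ coincide. This gives $\iota\pi_1=\iota\pi_2$, a contradiction.
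\end{proof}

Trivialize $\cL$ at the generic point, so that $\mathbf s=(s_0,\dots,s_L)\in K^{L+1}$. Let $\partial^{(i)}$ be the Hasse derivatives with respect to a separating element, and let $T\subseteq K^{L+1}$ be the span of $\partial^{(0)}\mathbf s,\dots,\partial^{(m)}\mathbf s$.

The field $K_\iota$ is generated over $k$ by the entries of the reduced echelon basis of $T$. Equivalently, it is generated by the coefficients expressing all the $\jet_m(s_i)$ in a basis chosen among them. The common kernel of the $\partial^{(c)}$ with $0<c<p^N$ is $K^{p^N}$. Applying these operators to the echelon basis, we see that
\begin{equation}\label{Estable}
K_\iota\subseteq K^{p^N}\iff\partial^{(c)}T\subseteq T\ \text{ for all } c<p^N .
\end{equation}

\subsection{}
The argument for (i) below is of the kind used for the $p$-adic criterion for order sequences (cf. \cite{SV}).

\begin{thm}[= Theorem \ref{TB}]\label{Tdigit}
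Let $m=\sum_i m_ip^i\ge1$ with $0\le m_i<p$.
\begin{itemize}
\item[(i)] Every member of $\cK_m$ is $K^{p^N}$ for some $N\ge0$ with $m_N\ne p-1$.
\item[(ii)] If $p^N>m$, then $K^{p^N}\in\cK_m$ if and only if $X$ has a dormant $(m+1,N)$-oper.
\item[(iii)] All the fields allowed by {\rm(i)} occur, for all $m$, if and only if $X$ has a dormant $(2,N)$-oper for every $N>0$.
\end{itemize}
\end{thm}

\begin{proof}
Put $q=p^N$ and write $m=\nu q+b$ with $0\le b<q$. Then $m_N=p-1$ if and only if $p\mid\nu+1$.

(i) By Lemma \ref{Linsep}, it suffices to show that $K_\iota\subseteq K^q$ and $p\mid\nu+1$ imply $K_\iota\subseteq K^{pq}$. By \eqref{Estable}, $T$ contains $\partial^{(c)}\partial^{(\nu q)}\mathbf s=\partial^{(\nu q+c)}\mathbf s$ for all $c<q$. So $T$ is the span of the $\partial^{(i)}\mathbf s$ with $i<(\nu+1)q$.

Suppose that $c<pq$ and $i<(\nu+1)q\le i+c$. As $pq$ divides $(\nu+1)q$, adding $i$ and $c$ in base $p$ involves a carry. Hence $\partial^{(c)}\partial^{(i)}=\binom{i+c}{c}\partial^{(i+c)}=0$. By the Leibniz rule, $T$ is stable under all $\partial^{(c)}$ with $c<pq$, and \eqref{Estable} concludes.

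(ii) This follows from Theorem \ref{Tbij} and Proposition \ref{Preal}.

(iii) The condition is necessary by (ii) with $m=1$. Conversely, assume it, and let $p\nmid\nu+1$. Choose $M>N$ with $q':=p^M>m$, and a dormant $(2,M)$-oper $\cG\subseteq F^M_*\cL_0$. Let $\sigma,z\sigma$ be a basis of its generic fibre, and take Hasse derivatives with respect to $z$.

Let $\cA$ be a line bundle of large degree with a nonzero rational section $\tau$. Put $\cL=\cL_0^m\otimes\cA^{2q'}$, trivialized generically by $\sigma^m\tau^{2q'}$. By \S\,\ref{SSconstr} and Proposition \ref{Preal}, the space $V=H^0(S^m\cG\otimes\cA^2)\subseteq H^0(\cL)$ embeds $X$ and generates $J_m(\cL)$. Its span over $K^{q'}$ is the space $K^{q'}[z]_{\le m}$ of polynomials of degree $\le m$.

We add one section to $V$. Choose a nonzero global section of $S^b\cG\otimes\cA$. As a section of $\cL_0^b\otimes\cA^{q'}$, it has the form $R\,\sigma^b\tau^{q'}$ with $0\neq R\in K^{q'}[z]_{\le b}$. Choose also a global section $h\,\sigma^\nu\tau^{q'/q}$ of $\cL_0^\nu\otimes\cA^{q'/q}$ with $\partial^{(\nu+1)}h\ne0$. This is possible because the sections of this bundle generate its $(\nu+1)$-jets. Then $Rh^q$ represents a global section of $\cL$. Let $\iota$ be the embedding given by $V$ and this section; it satisfies $U^m_\iota=X$.

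There are $h_0,\dots,h_\nu\in K$ with $1\otimes h\equiv\sum_i h_i\otimes z^i\pmod{\cI^{\nu+1}}$, and $h_\nu=\partial^{(\nu)}h$. Raise this congruence to the $q$-th power and multiply by $1\otimes R$. Since $(\nu+1)q>m$, we obtain
\[
\jet_m(Rh^q)=\sum_{i=0}^{\nu}h_i^q\cdot\jet_m(z^{qi}R).
\]
The polynomials $z^{qi}R$ lie in $K^{q'}[z]_{\le m}$ and are linearly independent over $K^{q'}$. Moreover, $\jet_m$ is $K^{q'}$-linear. Computing $K_\iota$ as in \S\,\ref{SSfield}, with a basis of jets taken from $V$, we find
\[
K_\iota\cdot K^{q'}=K^{q'}(h_0^q,\dots,h_\nu^q)\subseteq K^q .
\]
Finally, $dh_\nu=(\nu+1)\,\partial^{(\nu+1)}h\,dz\ne0$, so this field is not contained in $K^{pq}$. As $K^{q'}\subseteq K^{pq}$, Lemma \ref{Linsep} gives $K_\iota=K^q$.
\end{proof}

\section{Frobenius descent of rank two bundles in characteristic two}

From now on, $p=2$ and $X$ is a curve of genus $g>1$. In this section, we prepare the descent criterion used for Theorem \ref{TC}.

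\subsection{}
Let $x$ be an \'etale coordinate. Every derivative $h'=dh/dx$ is a square, and the Cartier operator is $C(h\,dx)=\sqrt{h'}\,dx$.

Put $B_j=F^j_*\cO/\cO$ and $B=B_1$. The line bundle $B$ is a theta characteristic \cite[\S\,4]{Ray}. We write $\sqrt{dx}$ for its local generator given by the class of $x$; the isomorphism $B^2\cong\Omega$ sends $(\sqrt{dx})^2$ to $dx$. Thus the squares of local sections of $B$ are precisely the exact forms. The connecting map identifies $H^0(B_j)$ with the kernel of $F^j$ on $H^1(\cO)$, and $h^0(B)=a_X$.

For a rank two bundle $\cG$, put
\[
\Phi(\cG)=F^*\cG\otimes(\det\cG)^{-1}.
\]
This bundle has trivial determinant. The next proof adapts Mumford's residue argument for theta characteristics \cite{Mum}.

\begin{lemma}\label{Lparity}
We have $h^0(\Phi(\cG)\otimes B)\equiv\deg\cG\pmod2$.
\end{lemma}

\begin{proof}
A basis $e_1,e_2$ of the generic fibre of $\cG$ gives the basis $\epsilon_i=F^*e_i\otimes(e_1\wedge e_2)^{-1}$ of that of $\Phi(\cG)$. To a rational section $\epsilon_1u+\epsilon_2v$ of $\Phi(\cG)\otimes B$ we attach the $1$-form $uv$. A change of basis with matrix $(c_{ij})$ and determinant $\Delta$ replaces this form by
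\[
\frac{(c_{11}^2u+c_{12}^2v)(c_{21}^2u+c_{22}^2v)}{\Delta^2}
=uv+\Big(\frac{c_{11}c_{21}u+c_{12}c_{22}v}{\Delta}\Big)^2 .
\]
The added term is exact. So the residues of $uv$ do not depend on the basis, and their sum is zero.

Let $\cG'\subseteq\cG$ have colength one at a point $P$. Take local bases $(e_1,e_2)$ of $\cG$ and $(e_1,te_2)$ of $\cG'$, where $t$ is a uniformizer. With $B$ trivialized by $\sqrt{dt}$, the bundles $W=\Phi(\cG)\otimes B$ and $W'=\Phi(\cG')\otimes B$ have local bases $(\epsilon_1,\epsilon_2)$ and $(t^{-1}\epsilon_1,t\epsilon_2)$. The bundle $W+W'$ has Euler characteristic $1$ and is Serre dual to $W\cap W'$. Hence $H^0(W+W')/H^0(W\cap W')$ is a line in the plane
\[
(W+W')/(W\cap W')=k\,t^{-1}\epsilon_1\oplus k\,\epsilon_2 .
\]
For a global section of $W+W'$, the residue at $P$ is the product of its two coordinates in this plane, and all other residues vanish. So the line is one of the two axes, and $h^0(W)-h^0(W')=\pm1$.

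Every rank two bundle is linked to $\cO^{\oplus2}$ by a chain of such modifications. For $\cO^{\oplus2}$ the assertion is clear.
\end{proof}

\subsection{}
Let $E$ be a rank two bundle with trivialized determinant, and $\langle\,,\rangle$ the resulting symplectic form. A {\it refinement} is a map of sheaves $Q:E\to\Omega$ that is locally $d\circ\mathfrak q$, where $\mathfrak q$ is a quadratic form with polar form $\langle\,,\rangle$. In a symplectic frame, the refinements are the maps
\begin{equation}\label{EQ}
Q(u,v)=\big((uv)'+\beta_1^2u^2+\beta_0^2v^2\big)\,dx,\qquad\beta_0,\beta_1\in\cO .
\end{equation}
They form a torsor under $\mathcal Hom(E,B)$, a homomorphism $\ell$ acting by $Q\mapsto Q+\ell^2$.

A connection $\nabla$ on $E$ is {\it traceless} if it induces $d$ on $\det E=\cO$. Put $Q_\nabla(e)=\langle\nabla e,e\rangle$. The traceless connections for which $Q_\nabla$ equals \eqref{EQ} are exactly
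\begin{equation}\label{Enabla}
\nabla=d+\begin{pmatrix}c&\beta_0^2\\ \beta_1^2&c\end{pmatrix}dx,\qquad c\in\cO .
\end{equation}
The $2$-curvature of \eqref{Enabla} is the scalar $(c'+c^2+\beta_0^2\beta_1^2)\,dx^{\otimes2}$.

The first step of the following proof extends the vanishing theorem of \cite[\S\,3]{SY} to an arbitrary $E$.

\begin{prop}\label{Pdescent}
Let $E$ be as above.
\begin{itemize}
\item[(i)] $E$ has a global refinement, and $E\cong\Phi(\cG)$ for some $\cG$.
\item[(ii)] We have $E\cong F^*E'$ for some $E'$ with trivial determinant if and only if $h^0(E\otimes B)$ is even. In that case, every global refinement is $Q_\nabla$ for a dormant traceless connection $\nabla$.
\end{itemize}
\end{prop}

\begin{proof}
Choose quadratic forms $\mathfrak q_i$ as above on an open cover $\{U_i\}$. The obstruction to a global refinement is the class in $H^1(E^\vee\otimes B)$ of the cocycle $\ell_{ij}$ defined by $\ell_{ij}^2=d\circ(\mathfrak q_i-\mathfrak q_j)$. Let $s\in H^0(E\otimes B)$, written locally as $e\sqrt{dx}$. Then $\mathfrak q_i(s)=\mathfrak q_i(e)\,dx$ is a well-defined $1$-form on $U_i$, and
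\[
\ell_{ij}(s)=\sqrt{(\mathfrak q_i(e)-\mathfrak q_j(e))'}\;dx=C(\mathfrak q_i(s))-C(\mathfrak q_j(s)).
\]
This is a coboundary. By Serre duality, the obstruction vanishes.

Fix any global refinement $Q$ and a point $P$. The connections \eqref{Enabla} form a torsor under $\Omega$, and $H^1(\Omega(P))=0$. So there is a global one, $\nabla$, if $c$ is allowed a simple pole at $P$. Let $r$ be the residue of $c\,dx$ at $P$.

The $2$-curvature of $\nabla$ is the square of the global form $\eta=(\sqrt{c'}+c+\beta_0\beta_1)\,dx$. This form is regular off $P$, and has at most a simple pole at $P$ with residue $\sqrt r+r$. By the residue theorem, $r\in\{0,1\}$ and $\eta$ is regular. Adding $\omega\in H^0(\Omega)$ to $\nabla$ adds $(1+C)\omega$ to $\eta$. The operator $1+C$ is surjective on $H^0(\Omega)$ because $k$ is algebraically closed. We may therefore assume $\eta=0$.

Now $\nabla$ is a regular dormant connection on $E(rP)$, so $E(rP)=F^*\cG$. The induced connection on the determinant $\cO(2rP)$ is $d$, whence $\det\cG=\cO(rP)$. Thus $E=\Phi(\cG)$, which proves (i).

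By Lemma \ref{Lparity}, $r\equiv h^0(E\otimes B)\pmod2$. If this number is even, then $r=0$, so $E=F^*\cG$ with $\det\cG$ trivial and $\nabla$ is the required connection. Conversely, if $E\cong F^*E'$ with $\det E'$ trivial, then $E\cong\Phi(E')$, and $h^0(E\otimes B)$ is even by Lemma \ref{Lparity}.
\end{proof}

\section{Gauss maps of curves in characteristic two}

In this final section, we prove Theorem \ref{TC}.

\subsection{}
For a line bundle $\cL$, we have $\det F_*\cL\cong\cL\otimes B$. Hence $E_1:=F_*(B^{-1})$ has trivial determinant. By a {\it root of level $N$} we mean a rank two bundle $E$ with trivial determinant such that $(F^{N-1})^*E\cong E_1$.

\begin{lemma}\label{Lroot}
For $N\ge1$, the curve $X$ has a dormant $(2,N+1)$-oper if and only if it has a root of level $N$.
\end{lemma}

\begin{proof}
Since $p=2$, we have $F^*F_*\cL=J_1(\cL)$. So a map $\cG\to F^{N+1}_*\cL$ is a dormant $(2,N+1)$-oper if and only if its adjoint $(F^N)^*\cG\to F_*\cL$ is an isomorphism.

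In that case, $(F^{N-1})^*\Phi(\cG)$ is a twist of $F_*\cL$, hence of the form $F_*\cL'$ by the projection formula. Its determinant is trivial, so $\cL'\cong B^{-1}$, and $\Phi(\cG)$ is a root of level $N$.

Conversely, a root of level $N$ is some $\Phi(\cG)$ by Proposition \ref{Pdescent}(i). Then $(F^N)^*\cG$ is a twist of $E_1$, hence of the form $F_*\cL$.
\end{proof}

\begin{thm}\label{Tthree}
The set $\cK_1$ contains $K^2$ and $K^4$. It contains $K^8$ if and only if $a_X$ is even. If $a_X$ is odd, then $\cK_1=\{K^2,K^4\}$.
\end{thm}

\begin{proof}
The bundle $E_1$ is a root of level $1$. Since $E_1\otimes B=F_*B$, we have $h^0(E_1\otimes B)=a_X$. By Proposition \ref{Pdescent}(ii), a root of level $2$ exists if and only if $a_X$ is even. Now apply Lemma \ref{Lroot} and Theorem \ref{Tdigit}(i), (ii), recalling that the level of an oper can be lowered.
\end{proof}

\subsection{}
To reach higher levels, we need roots $E$ with $h^0(E\otimes B)=0$. We find them by twisting with $2$-torsion line bundles, including infinitesimal ones.

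Let $\bJ=\mathrm{Pic}^0(X)$, and let $\Theta\subseteq\bJ$ be the symmetric theta divisor defined by $B$. Decompose $\bJ[2]=G\times G^{\mathrm{mult}}$, where $G^{\mathrm{mult}}\cong\mu_2^{f_X}$ and $G$ is the product of the \'etale part and the local-local part. We use two known facts, valid in every characteristic.
\begin{itemize}
\item[(R)] If $E$ is semistable of rank two with trivial determinant, then the determinant of cohomology of $E\otimes B\otimes M$, for $M\in\bJ$, defines a divisor $\Theta_E\in|2\Theta|$. Its support is the locus where $h^0(E\otimes B\otimes M)>0$ (Raynaud \cite{Ray}; cf. \cite[\S\,5]{LP}).
\item[(M)] The space $H^0(\bJ,\cO(2\Theta))$ is an irreducible representation of the theta group scheme of $\cO(2\Theta)$, which is an extension of $\bJ[2]$ by $\mathbb G_m$ (Mumford; cf. \cite{Sek}).
\end{itemize}

\begin{lemma}\label{Ltheta}
No divisor in $|2\Theta|$ contains $G$ as a subscheme.
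\end{lemma}

\begin{proof}
Write $\Theta_z$ for the translate of $\Theta$ by $z$. The Kummer morphism $\kappa:\bJ\to|2\Theta|$, $z\mapsto\Theta_z+\Theta_{-z}$, satisfies $\kappa^*\cO(1)\cong\cO(2\Theta)$ and is equivariant under the group scheme $\bJ[2]$. Hence the smallest linear subspace through which $\kappa|_{\bJ[2]}$ factors is stable under $\bJ[2]$. By (M), it is all of $|2\Theta|$.

In particular, $\kappa^*:H^0(\cO(1))\to H^0(\cO(2\Theta))$ is injective, and so bijective. Thus every member of $|2\Theta|$ is the pull-back of a hyperplane.

Let $F_{\bJ}$ be the relative Frobenius of $\bJ$. For a scheme-valued point $z$ of $\bJ[2]$, we have
\[
\kappa(z)=2\Theta_z=F_{\bJ}^*\big(\Theta^{(1)}_{F_{\bJ}(z)}\big),
\]
which depends only on $F_{\bJ}(z)$. Since $F_{\bJ}$ kills $G^{\mathrm{mult}}$, the map $\kappa|_{\bJ[2]}$ factors through the projection to $G$. Therefore $\kappa|_G$ factors through no hyperplane.
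\end{proof}

\begin{thm}\label{Tall}
Suppose that $a_X$ is even and $a_X+f_X=g$. Then $X$ has a dormant $(2,N)$-oper for every $N>0$. Consequently, $\cK_m=\{K^{2^N}\mid m_N=0\}$ for all $m\ge1$.
\end{thm}

\begin{proof}
By Lemma \ref{Lroot} and Theorem \ref{Tdigit}(iii), it suffices to find roots of all levels. Put $a=a_X$. The part of $H^1(\cO)$ on which $F$ is nilpotent has dimension $g-f_X=a$, so it equals $\ker F$. Hence
\begin{equation}\label{EBj}
h^0(B_j)=a\qquad\text{for all } j\ge1 .
\end{equation}

{\it Step 1: the scheme of roots.} For $N\ge2$, let $S_N$ be the scheme of rank two subbundles $E\subseteq F^{(N)}_*(B^{-1})$ on $X^{(N)}$ subject to two conditions. The pull-back of $E$ to $X^{(1)}$ maps isomorphically onto $E_1$, and $\det E$ is the zero point of the Picard scheme. This is a locally closed subscheme of a Quot scheme. Its $k$-points are the roots of level $N$ equipped with an isomorphism $(F^{N-1})^*E\cong E_1$. Frobenius pull-back gives a morphism $S_{N+1}\to S_N$.

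At a point $E$, we have $F^N_*(B^{-1})=E\otimes F^{N-1}_*\cO$. So the tangent space of the Quot scheme is $H^0(\mathcal End(E)\otimes B_{N-1})$. The differential of the determinant is the trace followed by the injection $H^0(B_{N-1})\to H^1(\cO)$. Therefore
\[
T_ES_N=H^0(\fsl(E)\otimes B_{N-1}).
\]
As $p=2$, the bundle $\fsl(E)$ contains the scalars $\cO$. The map $\psi\mapsto(e\mapsto\langle\psi e,e\rangle)$ identifies $\fsl(E)/\cO$ with $F^*E^\vee\cong F^*E$. By \eqref{EBj}, $T_ES_N$ has dimension $a$ if and only if all its elements are scalar.

Let $S_N^{\mathrm{sm}}$ be the open subscheme where $S_N$ is smooth of dimension $a$. We show by induction that it is nonempty.

{\it Step 2: the case $N=2$.} By Proposition \ref{Pdescent}(ii), taking the canonical connection $\nabla$ on $F^*E=E_1$ and then $Q_\nabla$ maps $S_2$ onto the affine space of refinements of $E_1$. Hence $S_2$ is nonempty of dimension $\ge a$.

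For $E\in S_2(k)$, multiplication by functions on $F_*^2(B^{-1})$ gives a map
\[
B_2\to\mathcal Hom\big(E,F^2_*(B^{-1})/E\big)=\mathcal End(E)\otimes B .
\]
Locally $E$ has a basis $\sigma,z\sigma$ as in \S\,\ref{SSconstr}, and the quotient has the corresponding basis $z^2\sigma,z^3\sigma$. The basis $z,z^2,z^3$ of $B_2$ maps to
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
So $\fsl(E)\otimes B\cong B_2$, and $\dim T_ES_2=a$ by \eqref{EBj}. It follows that $S_2^{\mathrm{sm}}\ne\emptyset$.

{\it Step 3: if $S_N^{\mathrm{sm}}\neq\emptyset$, then it has a point with $h^0(E\otimes B)=0$.} In this step, $\bJ$, $G$, $\Theta$ and the twisting bundle $B$ refer to $X^{(N)}$.

Frobenius pull-back of line bundles is the Verschiebung of the Jacobian. It kills the \'etale part of $G$. On the local-local part, the kernels of Frobenius and Verschiebung both have order $2^{g-f_X}=2^a$ and both contain $\alpha_2^a$, so they coincide. Since Verschiebung maps $2$-torsion into the kernel of Frobenius, its second iterate kills $G$.

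Thus the universal line bundle $\mathcal M$ on $X^{(N)}\times G$ becomes trivial on $X\times G$, and $\mathcal M^2$ is trivial. By the projection formula, tensoring with $\mathcal M$ defines an action of $G$ on $S_N$. The open subscheme $S_N^{\mathrm{sm}}$ is stable under $G(k)$, hence under $G$.

Let $\vartheta$ be the canonical section of the determinant of cohomology of the universal bundle on $X^{(N)}\times S_N^{\mathrm{sm}}$ twisted by $B$. Its formation commutes with base change, and it vanishes at $E$ if and only if $h^0(E\otimes B)>0$. Suppose that it vanishes at every closed point. Then $\vartheta=0$, because $S_N^{\mathrm{sm}}$ is reduced.

Pick $E\in S_N^{\mathrm{sm}}(k)$. It is stable, since a line subbundle $M\subseteq F^N_*(B^{-1})$ gives a nonzero map $M^{2^N}\to B^{-1}$. Pulling $\vartheta$ back along the orbit map $G\to S_N^{\mathrm{sm}}$, we find that the divisor $\Theta_E$ of (R) contains $G$. This contradicts Lemma \ref{Ltheta}.

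{\it Step 4: passing to $N+1$.} Let $S_N^\circ\subseteq S_N^{\mathrm{sm}}$ be the nonempty open set where $h^0(E\otimes B)=0$. By Proposition \ref{Pdescent}(ii), its preimage in $S_{N+1}$ surjects onto it, and so has dimension $\ge a$.

Let $E'$ be a point over $E\in S_N^\circ$, and let $\psi\in H^0(\fsl(E')\otimes B_N)$. Consider the exact sequence
\[
0\to B\to B_N\to F_*B_{N-1}\to0 .
\]
The image of $\psi$ in $H^0(\fsl(E')\otimes F_*B_{N-1})=T_ES_N$ is scalar. Hence the class of $\psi$ modulo scalars lies in
\[
H^0\big((\fsl(E')/\cO)\otimes B\big)\cong H^0(E\otimes B)=0 .
\]
So $\psi$ is scalar, and $\dim T_{E'}S_{N+1}=a$. Therefore $S_{N+1}^{\mathrm{sm}}\ne\emptyset$, which completes the induction.
\end{proof}

\subsection{}\label{SSex}
We now compute all roots of level $2$ on a curve
\[
X:\ y^2+y=x\,w(x)^2,\qquad w=w_0^2+xw_1^2\in k[x],\quad\deg w=g .
\]
The function $x$ is an \'etale coordinate away from the point $\infty$. At $\infty$, the functions $x$ and $y$ have poles of orders $2$ and $2g+1$, and $\sqrt{dx}$ vanishes to order $g-1$. Also, $y'=w^2$.

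Write rational sections of $E_1$ as $\phi/\sqrt{dx}$ with $\phi=u^2+xv^2$. Thus $(u,v)$ are the coordinates in the frame $(1,x)/\sqrt{dx}$. The symplectic form is $\langle\phi_1/\sqrt{dx},\phi_2/\sqrt{dx}\rangle=\sqrt{(\phi_1\phi_2)'}$, and this formula is the same in every coordinate. With $\beta=\beta_0^2+x\beta_1^2$, formula \eqref{EQ} reads
\[
Q=d(uv+\beta\phi).
\]
The same formula in an arbitrary local coordinate shows that $b\mapsto(e\mapsto d(be))$ identifies $F_*B$ with $\mathcal Hom(E_1,B)$. So two rational refinements, with parameters $\beta$ and $\tilde\beta$, have regular difference at a point if and only if $(\beta-\tilde\beta)\sqrt{dx}$ is regular there.

For a separating function $z$, let $Q_z$ be the rational refinement that vanishes on $1/\sqrt{dz}$ and $z/\sqrt{dz}$. Replacing $z$ by $h^4z$ rescales these two vectors, and replacing it by $1/z$ swaps them. Since $y$ has odd order at $\infty$, we have $y=h^4z^{\pm1}$ for a uniformizer $z$ at $\infty$. Hence $Q_y=Q_z$ is regular there.

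We claim that $Q_y$ has parameter $\beta=w+w_0w_1/w$; this is an instance of the symbol of \cite{SY}. It suffices to check that $d(uv+\beta\phi)=0$ for $\phi=w$ and $\phi=yw$. In the first case, $uv+\beta\phi=w^2$. In the second, $(u,v)=(yw_0+xww_1,\ yw_1+ww_0)$, and $uv=yw_0w_1+yw^2=\beta\phi$.

As $w_0w_1/w$ is regular at $\infty$, the global refinements are those with
\begin{equation}\label{Ebeta}
\beta\in w+k[x]_{\le(g-1)/2}.
\end{equation}
In particular, $a_X=\lfloor(g+1)/2\rfloor$.

Suppose that $a_X$ is even. By Proposition \ref{Pdescent}(ii), each such $\beta$ comes from a root $E_\beta$ of level $2$, and every root of level $2$ gives such a $\beta$. The corresponding connection is \eqref{Enabla}, where $c$ is regular off $\infty$ and satisfies $c'+c^2=\beta_0^2\beta_1^2$.

These conditions determine $c$. Indeed, two solutions give forms $c\,dx$ whose difference is fixed by $C$. It has at most a simple pole at $\infty$, hence no pole. It then vanishes, because $C$ is nilpotent on $H^0(\Omega)=k[x]_{<g}\,dx$.

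Finally, $H^0(E_\beta\otimes B)$ is the space of horizontal sections of $E_1\otimes\Omega=F_*(B^3)$, where $dx$ is horizontal in $\Omega=F^*B$. So it consists of the functions $\phi=u^2+xv^2\in H^0(\cO(3(g-1)\infty))$ satisfying
\begin{equation}\label{Esys}
u'=cu+\beta_0^2v,\qquad v'=\beta_1^2u+cv .
\end{equation}

\begin{thm}\label{Tex}
\begin{itemize}
\item[(i)] If $X$ is given by $y^2+y=h(x)$ with $h\in k[x]$ of degree $7$, then $\cK_1=\{K^2,K^4,K^8\}$.
\item[(ii)] If $X$ is given by $y^2+y=x^9+\mu^2x^3$, then $K^{16}\in\cK_1$ if and only if $\mu\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases $a_X=2$, so $K^2,K^4,K^8\in\cK_1$. By Theorem \ref{Tdigit}(ii), Lemma \ref{Lroot} and Proposition \ref{Pdescent}(ii), we have $K^{16}\in\cK_1$ if and only if $h^0(E_\beta\otimes B)$ is even for some $\beta$.

(i) An affine change of $x$ makes $h$ monic with no $x^5$ term. Adding a polynomial to $y$ then removes the terms of even degree. So $w$ is a monic cubic with no $x^2$ term. By \eqref{Ebeta}, $\beta=x^3+s^2x+t^2$ with $s,t\in k$. Then
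\[
\beta_0=t,\qquad\beta_1=x+s,\qquad c=tx+c_0,\qquad c_0^2=t(1+s^2t).
\]
Here $u=u_0+u_1x$ and $v=v_0+v_1x$. The second equation of \eqref{Esys} says that $u_1=0$, $u_0=tv_1$, and
\[
\begin{pmatrix}t&c_0\\c_0&1+s^2t\end{pmatrix}\begin{pmatrix}v_0\\v_1\end{pmatrix}=0 .
\]
The first equation then reads $t(tv_0+c_0v_1)=0$, which is automatic. The matrix is nonzero and has determinant zero. So $h^0(E_\beta\otimes B)=1$ for all $\beta$, and there is no dormant $(2,N)$-oper with $N\ge4$.

(ii) Here $w=x^4+\mu x$ and $\beta=x^4+s^2x+t^2$ with $s,t\in k$. Thus $\beta_0=x^2+t$, $\beta_1=s$ and $c=s\beta_0$. The space $H^0(\cO(9\infty))$ is spanned by $1,x,\dots,x^4$ and $y=y^2+xw^2$, so
\[
u=u_0+u_1x+u_2x^2+\varepsilon y,\qquad v=v_0+v_1x+\varepsilon w .
\]
With $H=su+\beta_0v$, the system \eqref{Esys} becomes $u'=\beta_0H$, $v'=sH$.

Suppose that $s\ne0$. Since $v'$ is constant, so is $H$. Hence $u\in k[x]$ and $\varepsilon=0$. Then $u_1=\beta_0H$ forces $H=0$. So $v$ is constant and $u=\beta_0v/s$, and the solution space has dimension $1$.

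Suppose that $s=0$. Then $v'=0$ gives $v=v_0+\varepsilon x^4$, and the other equation is
\[
u_1+\varepsilon(x^8+\mu^2x^2)=(x^4+t^2)(v_0+\varepsilon x^4).
\]
This means $\varepsilon\mu^2=0$, $v_0=\varepsilon t^2$ and $u_1=t^2v_0$, with $u_0,u_2$ free. The solution space has dimension $2$ if $\mu\ne0$, and $3$ if $\mu=0$.
\end{proof}

\begin{rema}\label{Rfinal}
By Elkin and Pries \cite{EP}, the group scheme $\bJ[2]$ of a hyperelliptic curve $y^2+y=h(x)$ depends only on the odd pole orders of $h$. It is therefore the same for all the curves in Theorem \ref{Tex}(ii), although their sets $\cK_1$ differ. By the same paper, if $h$ has $r$ triple poles and its other poles are simple, then $a_X=g-f_X=r$. So Theorem \ref{Tall} applies to curves of every even $a$-number.

By Clifford's theorem, $a_X\le(g+1)/2$. For $g\le3$, the only case not settled by Theorems \ref{Tthree} and \ref{Tall} is thus $g=3$, $a_X=2$, $f_X=0$. There $|B|$ is a pencil of degree two, with a single branch point by the Deuring--Shafarevich formula. So $X$ is one of the curves of Theorem \ref{Tex}(i).
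\end{rema}

\end{document}
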